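\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)},topsep=.7ex,leftmargin=*}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\FF}{\mathbf F}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\QZ}{\QQ/\ZZ}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\boldsymbol 1}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
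\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cor}

\title[Brauer groups of Markoff surfaces via residues]
{Brauer groups of generalised Markoff surfaces via residues along a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the surface $ax^2+by^2+cz^2-xyz=m$ over a field of characteristic
zero, where $abcm(m-4abc)\ne0$. We give a short proof of the theorems of Tian
and Wei on its Brauer group, by deciding which characters occur as residues
along one line at infinity. The proof also gives a closed formula for the
whole group over every such field.
\end{abstract}

\maketitle

\section{Introduction}

The equation $x^2+y^2+z^2=3xyz$ goes back to Markoff's work on indefinite
binary quadratic forms \cite{Mar79}. This paper concerns the smooth surfaces
obtained from it by inserting coefficients and a constant term.

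Throughout, $k$ is a field of characteristic zero, and $a,b,c,m\in k^\times$
are such that $\Delta=m-4abc$ is nonzero. The generalised Markoff surface
\[
U:\quad ax^2+by^2+cz^2-xyz=m
\]
is the complement, in the smooth cubic surface
\[
X:\quad (ax^2+by^2+cz^2)w-xyz=mw^3,
\]
of the lines $D_x,D_y,D_z$ cut out by $x$, $y$, $z$ in the plane $w=0$.

Ghosh and Sarnak \cite{GS22} investigated the integral points of $U$ for
$a=b=c=1$. The Brauer group in that case was studied by Loughran and Mitankin
\cite{LM21} and by Colliot-Th\'el\`ene, Wei and Xu \cite{CTWX20}, and Chen
\cite{Chen21} found its algebraic part for $b=c=1$. Tian and Wei \cite{TW26}
recently treated arbitrary coefficients. Our purpose is to prove their
results on the Brauer group more simply.

Since $U(k)\ne\varnothing$ (Lemma~\ref{lem:geometry}), the group $\Br(k)$ is
a direct summand of $\Br(U)$ and of $\Br(X)$. Put
\[
A=\Br_1(U)/\Br(k),\qquad B=\Br(U)/\Br(k).
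\]
The answers are expressed through the square classes
\[
\chi_1=[a\Delta],\qquad\chi_2=[b\Delta],\qquad
\chi_3=[c\Delta],\qquad\chi_4=[m\Delta].
\]
Let $N=\#\{i:\chi_i\ne0\}$, and let $\rho$ be the dimension of their span in
$k^\times/k^{\times2}$. The first result concerns the projective surface.

\begin{thm}[{\cite[Theorem~1.1]{TW26}}]\label{thm:projective}
Every class in $\Br(X)$ is algebraic, and
\[
\Br(X)/\Br(k)\simeq
\begin{cases}
0,&N<4,\\
(\ZZ/2)^2,&\chi_1=\chi_2=\chi_3=\chi_4\ne0,\\
\ZZ/2,&\text{otherwise}.
\end{cases}
\]
\end{thm}

For the algebraic part of $\Br(U)$, call $\epsilon\in\FF_2^4$ an \emph{odd
relation} if $\sum\epsilon_i\chi_i=0$ and $\sum\epsilon_i=1$.

\begin{thm}[{\cite[Theorem~1.2]{TW26}}]\label{thm:algebraic}
We have
\[
A\simeq
\begin{cases}
(\ZZ/2)^{N-\rho},&N<4,\\
(\ZZ/2)^{5-\rho},&N=4\text{ and there is no odd relation},\\
\ZZ/4\oplus(\ZZ/2)^{3-\rho},&N=4\text{ and there is an odd relation}.
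\end{cases}
\]
\end{thm}

To describe the transcendental part, let $K_i/k$ be the extension of degree
at most two defined by $\chi_i$, let $L=K_1K_2K_3K_4$, and put
\[
M=\frac m{abc},\qquad D=\frac\Delta{abc}=M-4,\qquad
\eta=\frac{\sqrt M-\sqrt D}2,
\]
with any choice of square roots. Then $\eta^{-1}=(\sqrt M+\sqrt D)/2$. Also
$\eta\in L$, because
\begin{equation}\label{eq:MD}
[D]=\chi_1+\chi_2+\chi_3,\qquad [M]=\chi_1+\chi_2+\chi_3+\chi_4.
\end{equation}
Define
\[
\cI=\{n\ge1:\ \mu_n\subset k,\quad
\mu_{2n}\subset K_1\cap K_2\cap K_3,\quad \eta\in L^{\times n}\}.
\]

\begin{thm}[{\cite[Theorems~1.3 and~5.3.1]{TW26}}]\label{thm:transcendental}
The group $\Br(U)/\Br_1(U)$ embeds in $\QZ$, and $\cI$ is the set of orders
of its elements. Thus $\cI$ does not depend on the chosen roots, and
\[
\Br(U)/\Br_1(U)\simeq\varinjlim_{n\in\cI}\ZZ/n.
\]
If $k$ is a number field, put
\[
E=\gcd\Bigl(w_k,\frac{w_{K_1}}2,\frac{w_{K_2}}2,\frac{w_{K_3}}2\Bigr),
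\qquad h=[L(\sqrt[E]\eta):L],
\]
where $w_F$ is the number of roots of unity in $F$. Then $h$ divides $E$, and
the group is cyclic of order $E/h$.
\end{thm}

Over a general field, Tian and Wei express $B$ through the invariants of
auxiliary finite Galois modules \cite[\S5.2]{TW26}. We replace this
description by a closed formula. If $\chi_1=\chi_2=\chi_3=[-1]$, then
$D=-d^2$ for some $d\in k$ by \eqref{eq:MD}, and we write
\[
p=1+d/2,\qquad q=1-d/2,\qquad\text{so that }M=4pq.
\]

\begin{thm}\label{thm:full}
Put
\[
e=\begin{cases}
1,&2\notin\cI,\text{ or }\chi_1=\chi_2=\chi_3=0,\\
1,&\chi_1=\chi_2=\chi_3=[-1]\text{ and at least one of $p,q$ is a square},\\
4,&2\in\cI,\ N=4\text{ and $D$ is a square},\\
2,&\text{otherwise}.
\end{cases}
\]
There is a subgroup $A'\subset A$ such that
\[
A\simeq A'\oplus\ZZ/e,\qquad
B\simeq A'\oplus\varinjlim_{n\in\cI}\ZZ/en.
\]
The extension $0\to A\to B\to B/A\to0$ splits if and only if $e=1$.
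\end{thm}

The last of the main theorems of Tian and Wei follows at once.

\begin{cor}[{\cite[Theorem~1.4]{TW26}}]\label{cor:real}
Suppose that $k$ is a subfield of $\mathbf R$. Then $B=A$ unless
$\chi_1=\chi_2=\chi_3=[-1]$. If these equalities hold and we take $d>0$, then
$2A=0$ and
\[
B\simeq
\begin{cases}
A\oplus\ZZ/2,&\text{$p$ or $q$ is a square},\\
\ZZ/4\oplus(\ZZ/2)^2,&\text{$-q$ is a square and $p$ is not},\\
A,&\text{otherwise}.
\end{cases}
\]
The subgroup $A$ has index two in the first two cases. It is a direct summand
in the first but not in the second.
\end{cor}

The proof in \cite{TW26} determines the Galois lattice $\Pic(\overline U)$
and the period point of the boundary triangle. It then computes
$H^2_c(\overline U,\mu_n)$ from a relative Kummer sequence in the derived
category, applies Poincar\'e duality, and analyses the resulting cocycles. We
need none of these steps. We view $D_x$ as a bisection of a conic bundle over
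$\Aff^1$ and prove two facts about the residue along it. The first,
Proposition~\ref{prop:criterion}, says that one can test whether a character
is a residue on eight lines and one conic. This reduces
Theorem~\ref{thm:transcendental} to three equations for a character of $k$,
which we solve explicitly. The second, Lemma~\ref{lem:doubling}, writes
$2\alpha$ as a quaternion class when $\alpha$ has quadratic residue. This
settles all the group extensions.

Several ingredients have earlier sources. Loughran and Mitankin
\cite[\S4.1]{LM21}, following Colliot-Th\'el\`ene and Wittenberg
\cite[Proposition~3.1]{CTW12}, bounded Brauer groups from above by noting
that a residue vanishes where an affine line meets the boundary.
Proposition~\ref{prop:criterion} is a converse to their observation.
Restriction to curves is used to control obstructions to Galois descent in
\cite{CTSk13}, and permutation resolutions like \eqref{eq:resolution} are
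familiar from the study of zero-cycles on conic bundles \cite{CTSa81}. For
Theorem~\ref{thm:projective} we use the classical conic bundle argument, as
do Tian and Wei.

Section~\ref{sec:geometry} describes the conic bundle and proves the residue
criterion. Sections~\ref{sec:projective} and~\ref{sec:algebraic} contain the
proofs of Theorems~\ref{thm:projective} and~\ref{thm:algebraic}.
Theorems~\ref{thm:transcendental} and~\ref{thm:full} are proved in
Section~\ref{sec:full}; the former depends only on
Section~\ref{sec:geometry}. Section~\ref{sec:consequences} gives
Corollary~\ref{cor:real} and an example.

\subsection*{Notation and conventions}

We write $G_F$ for the absolute Galois group of a field $F$, and
$\overline V=V\times_k\kbar$. Cohomology is \'etale or Galois cohomology, and
$\Br_1(V)$ is the kernel of $\Br(V)\to\Br(\overline V)$. A \emph{character}
of $V$ is an element of $H^1(V,\QZ)$. Square classes $[g]$ are identified
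with quadratic characters, and $(f,g)$ is the quaternion class. Direct limits
of cyclic groups are unions inside $\QZ$. We use the following standard facts
in characteristic zero.

\begin{enumerate}[label={\upshape(F\arabic*)}]
\item\label{F:gysin}
\emph{Purity} \cite[VI.5]{Milne}, \cite[\S\S1.4, 2.3, 3.7]{CTSk21}.
The Brauer group of a smooth variety $V$ consists of the classes over its
function field with zero residue along every prime divisor. Residues commute
with extensions of ramification index one. For a smooth divisor
$i:Z\hookrightarrow V$ and $\mu=\QZ(1)$, the Gysin and Kummer sequences give
an exact sequence
\[
0\to\Br(V)\to\Br(V\setminus Z)\xrightarrow{\partial}H^1(Z,\QZ)
\xrightarrow{i_*}H^3(V,\mu)\to H^3(V\setminus Z,\mu).
\]
It is functorial for morphisms of smooth varieties under which the
scheme-theoretic preimage of $Z$ is a smooth divisor.
\item\label{F:faddeev}
\emph{Faddeev's sequence} \cite[Corollary~6.4.6]{GSz06}.
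The residues $\partial_Q$ at the closed points $Q$ of $\Aff^1_F$ identify
$\Br(F(x))/\Br(F)$ with $\bigoplus_QH^1(F(Q),\QZ)$, and
$\partial_\infty=-\sum_Q\cores_{F(Q)/F}\partial_Q$. In particular
$\Br(\Aff^1_F)=\Br(F)$.
\item\label{F:conic}
\emph{Conics} \cite[\S7.2]{CTSk21}.
For a smooth conic $C$ over $F$, the map $\Br(F)\to\Br(C)$ is onto, with
kernel generated by the quaternion class of $C$.
\end{enumerate}

\section{Geometry and residues}\label{sec:geometry}

\subsection{The conic bundle}

The planes through $D_x$ define a conic bundle $X\to\PP^1$ which extends the
function $x$ on $U$ and has fibre $D_y+D_z$ at infinity. Its restriction
$\pi:Y\to\Aff^1$ is
\[
Y:\quad by^2+cz^2-xyz=(m-ax^2)w^2\quad\subset\quad
\Aff^1_x\times\PP^2_{[y:z:w]}.
\]
Here $U$ is the complement of the divisor $Z=\{w=0\}=D_x\cap Y$. The
coordinate $u=by/z$ identifies $Z$ with $\Gm$, and on $Z$ we have
\[
x=u+u',\qquad\text{where }u'=bc/u.
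\]
For any value of $u$, the fibre over $x=u+u'$ has the equation
\begin{equation}\label{eq:factor}
(by-uz)(by-u'z)=b(m-ax^2)w^2.
\end{equation}
Fix $r\in\kbar$ with $r^2=bc$.

\begin{lem}\label{lem:geometry}
The following statements hold.
\begin{enumerate}
\item The surface $U$ has a $k$-point.
\item There are four singular geometric fibres, each a pair of distinct
lines. The lines over $x^2=4bc$ have field of definition $K_2K_3$ and meet
$Z$ at $u=\pm r$. Those over $ax^2=m$ have field of definition $K_1K_4$ and
meet $Z$ at $u=\pm r\eta^{\pm1}$. Each line meets $Z$ once, transversally.
\item We have $\Br(\overline Y)=0$,
$H^1(\overline Y,\mu)=H^3(\overline Y,\mu)=0$ and
$H^2(\overline Y,\mu)=\Pic(\overline Y)\otimes\QZ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $u\in k^\times$ with $u\ne u'$, put $x=u+u'$, and solve the linear
equations $by-uz=1$, $by-u'z=b(m-ax^2)$.

(2) The discriminant is a constant multiple of $(x^2-4bc)(ax^2-m)$, which has
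four distinct roots. If $x^2=4bc$, then $u=u'=\pm r$, and \eqref{eq:factor}
gives the lines $by-uz=\pm\sqrt{b\Delta}\,w$. Their field of definition is
$k(r,\sqrt{b\Delta})=K_2K_3$. If $ax^2=m$, then
$x=\pm r(\eta+\eta^{-1})$, so the lines are $by=uz$ with
$u=\pm r\eta^{\pm1}$. Their field of definition is
\[
k(u)=k(u+u',u-u')=k(\sqrt{m/a},\sqrt{\Delta/a})=K_1K_4.
\]
On each line, $w$ has a single simple zero.

(3) Contracting one line in each singular fibre gives a $\PP^1$-bundle over
$\Aff^1_{\kbar}$, and every such bundle is trivial. So $\overline Y$ is the
blow-up of $\Aff^1\times\PP^1$ at four points. Now $\Aff^1\times\PP^1$ has
the Picard group and the cohomology of $\PP^1$, and each blow-up only adds
the class of the exceptional curve to $\Pic$ and to $H^2$. The Kummer
sequence then gives $\Br(\overline Y)=0$.
\end{proof}

\subsection{The residue criterion}

From now on, $\partial:\Br(U)\to H^1(Z,\QZ)$ is the residue along $Z$. Its
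kernel is $\Br(Y)$. It is injective over $\kbar$, since
$\Br(\overline Y)=0$. Therefore
\begin{equation}\label{eq:algebraic-residue}
\Br_1(U)=\partial^{-1}\bigl(H^1(k,\QZ)\bigr),\qquad
B/A\hookrightarrow H^1(\overline Z,\QZ)^{G_k}.
\end{equation}
For a character $\chi$ of $Z$ and $v\in F^\times=Z(F)$, let
$\chi(v)\in H^1(F,\QZ)$ be its value at $v$.

\begin{prop}\label{prop:criterion}
A character $\chi$ of $Z$ lies in the image of $\partial$ if and only if
\begin{enumerate}
\item $\cores_{Z_0/k}(\chi|_{Z_0})=0$, where $Z_0=\{u^2+bc=0\}\subset Z$;
\item $\chi(r)=\chi(-r)=0$ over $K_2K_3$;
\item $\chi(\pm r\eta^{\pm1})=0$ over $K_1K_4$, for all four choices of signs.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The obstruction.}
By \ref{F:gysin}, $\chi$ is a residue exactly when $i_*\chi=0$ in
$H^3(Y,\mu)$. Put $P=\Pic(\overline Y)$. By Lemma~\ref{lem:geometry}(3), the
Hochschild--Serre spectral sequence gives an exact sequence
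\[
H^3(k,\mu)\longrightarrow H^3(Y,\mu)\longrightarrow H^1(k,P\otimes\QZ).
\]
Let $o(\chi)$ be the image of $i_*\chi$ in the last group. If $o(\chi)=0$,
then $i_*\chi$ comes from $k$. It vanishes on $U$, which has a $k$-point, so
it is zero. Thus $\chi$ is a residue if and only if $o(\chi)=0$.

\smallskip\noindent
\emph{Nine curves detect the obstruction.}
Let $C_0$ be the smooth fibre $x=0$, which meets $Z$ transversally in $Z_0$.
Let $S$ be the set of the eight lines in Lemma~\ref{lem:geometry}(2), and $T$
the set of the four singular fibres. There is an exact sequence of
$G_k$-modules
\begin{equation}\label{eq:resolution}
0\longrightarrow P\longrightarrow\ZZ\oplus\ZZ^S\longrightarrow\ZZ^T
\longrightarrow0.
\end{equation}
The first map records the degrees $d_0$ on $C_0$ and $d_\ell$ on
$\ell\in S$. The second has component $d_\ell+d_{\ell'}-d_0$ at the fibre
$\ell+\ell'$. Exactness follows from the description of $\overline Y$ as a
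blow-up: the degrees on $C_0$ and on the four exceptional lines identify $P$
with $\ZZ^5$.

As $\ZZ^T$ is a permutation module, $H^1(k,\ZZ^T)=0$. So the first map of
\eqref{eq:resolution} is injective on $H^2(k,-)$. For a lattice $\Lambda$ one
has $H^2(k,\Lambda)=H^1(k,\Lambda\otimes\QZ)$. By Shapiro's lemma we obtain
an injection
\[
(\deg_C)_C:\ H^1(k,P\otimes\QZ)\hookrightarrow\prod_CH^1(k_C,\QZ),
\]
where $C$ runs over $\{C_0\}\cup S$ and $k_C$ is the field of definition
of $C$.

\smallskip\noindent
\emph{The obstruction on a curve.}
Each $C$ is smooth and transversal to $Z$. By functoriality of the Gysin map
and of the spectral sequence, $\deg_Co(\chi)$ is the image of
$\chi|_{C\cap Z}$ under
\[
H^1(C\cap Z,\QZ)\xrightarrow{i_*}H^3(C,\mu)\longrightarrow
H^1\bigl(k_C,H^2(\overline C,\mu)\bigr)=H^1(k_C,\QZ).
\]
Up to sign, this composite is obtained by applying $H^1(k_C,-)$ to the
geometric Gysin map
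$H^0(\overline C\cap\overline Z,\QZ)\to H^2(\overline C,\mu)=\QZ$, which is
the sum over the points. It is therefore the corestriction. By
Lemma~\ref{lem:geometry}(2), the equations $\deg_Co(\chi)=0$ are precisely
(1)--(3).
\end{proof}

\section{The Brauer group of the cubic surface}\label{sec:projective}

We first describe the kernel $\Br(Y)$ of $\partial$. For a closed point $Q$
of $\Aff^1$, let $\delta_Q$ be the quadratic character of $k(Q)$ that
permutes the components of the fibre. By Lemma~\ref{lem:geometry}(2), over
$k(Q)$ we have
\begin{equation}\label{eq:delta}
\delta_Q=\chi_2=\chi_3\ \text{ if }x^2=4bc\text{ at }Q,\qquad
\delta_Q=\chi_1=\chi_4\ \text{ if }ax^2=m\text{ at }Q,
\end{equation}
and $\delta_Q=0$ elsewhere. Divide $\cN=\{Q:\delta_Q\ne0\}$ accordingly into
$\cN'$ and $\cN''$. Since $[bc]=\chi_2+\chi_3$, the set $\cN'$ consists of
\begin{equation}\label{eq:count}
\begin{cases}
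\text{no point},&\chi_2=0\text{ or }\chi_3=0,\\
\text{two rational points},&\chi_2=\chi_3\ne0,\\
\text{one quadratic point},&\chi_2,\chi_3\text{ independent}.
\end{cases}
\end{equation}
The same holds for $\cN''$ and $\chi_1,\chi_4$.

By \ref{F:conic}, each element of $\Br(Y)$ has the form $\pi^*\gamma$ with
$\gamma\in\Br(k(x))$. The fibres are reduced, so $\pi^*\gamma$ is unramified
on $Y$ exactly when each $\partial_Q\gamma$ dies on the components over $Q$,
that is, when $\partial_Q\gamma\in\{0,\delta_Q\}$. Completing the square
shows that the generic conic has class $(x^2-4bc,\,b(m-ax^2))$, whose residue
at each $Q$ is $\delta_Q$. By \ref{F:faddeev} and \ref{F:conic}, the residues
of $\gamma$ therefore give an isomorphism
\begin{equation}\label{eq:BrY}
\Br(Y)/\Br(k)\simeq\FF_2^{\cN}/\langle\one\rangle,\qquad\one=(1,\dots,1).
\end{equation}
Let $\kappa$ be the class of $(x^2-4bc,b\Delta)$. It is represented by the
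indicator vector of $\cN'$, and also by that of $\cN''$. So $\kappa\ne0$
exactly when both sets are nonempty:
\begin{equation}\label{eq:kappa}
\kappa\ne0\iff N=4.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
We have $\Br(\overline X)\subset\Br(\overline Y)=0$. The fibre at infinity is
a pair of $k$-lines, so $\pi^*\gamma\in\Br(Y)$ lies in $\Br(X)$ exactly when
$\partial_\infty\gamma=0$. For a vector $(\epsilon_Q)$ in \eqref{eq:BrY},
this means $\sum\epsilon_Q\cores_{k(Q)/k}\delta_Q=0$. A quadratic point
contributes zero, while a rational point contributes $\epsilon_Q\chi_2$ if it
is in $\cN'$ and $\epsilon_Q\chi_1$ if it is in $\cN''$.

If the four $\chi_i$ are equal and nonzero, the solutions are the vectors of
even weight in $\FF_2^4$, and the quotient by $\one$ is $(\ZZ/2)^2$.
Otherwise they are the vectors that are constant on $\cN'$ and on $\cN''$.
The quotient is then generated by $\kappa$, and \eqref{eq:kappa} applies.
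\end{proof}

\section{Doubling and the algebraic Brauer group}\label{sec:algebraic}

\subsection{A doubling formula}

Put $K=k(x)$, and let $K'=k(u)=k(Z)$ be its quadratic extension.

\begin{lem}\label{lem:doubling}
Let $\alpha\in\Br(U)$, and suppose that $\partial\alpha$ is the square class
in $K'$ of some $g\in K^\times$. Then
\[
2\alpha\equiv\bigl(b(m-ax^2)(4bc-x^2),\,g\bigr)\pmod{\Br(k)}.
\]
\end{lem}

\begin{proof}
Extend the scalars of the generic fibre of $U\to\Aff^1$ from $K$ to $K'$. By
\eqref{eq:factor}, the result is $\Spec K'[f,f^{-1}]$ with $f=by-uz$. Both
$\alpha_{K'}$ and $(f,g)$ have residue $[g]$ at $f=0$. So \ref{F:faddeev}
gives
\[
\alpha_{K'}=(f,g)+\beta,\qquad\beta\in\Br(K').
\]
To find $\beta$ we evaluate at $f=\lambda$, where $\lambda\in k^\times$ and
$\lambda^2\ne b\Delta$. This $K'$-point extends to the morphism $s:Z\to Y$
given by $x=u+u'$ and
\[
[by:z:w]=[u\varphi+\lambda(u-u'):\varphi:u-u'],\qquad
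\varphi=\frac{b(m-ax^2)}\lambda-\lambda.
\]
Indeed, $\varphi=(b\Delta-\lambda^2)/\lambda\ne0$ where $u=u'$. The divisor
$s^{-1}(Z)=\{u=u'\}$ is reduced, and $s$ restricts to the identity on it. By
\ref{F:gysin}, the classes $s^*\alpha$ and $(u-u',g)$ have the same residue
at every point of $Z$. Moreover $\beta=s^*\alpha-(\lambda,g)$, and
$(\lambda,g)\in\Br(Z)$ because $[g]$ is unramified on $Z$. Hence
\[
\alpha_{K'}=\bigl((u-u')f,\,g\bigr)+\beta_0,\qquad\beta_0\in\Br(Z).
\]
Now corestrict from $K'$ to $K$. The left side gives $2\alpha$. The norms of
$f$ and $u-u'$ are $b(m-ax^2)$ and $4bc-x^2$, so the projection formula gives
the stated symbol. Finally, $Z\to\Aff^1$ is finite and flat, so the
corestriction of $\beta_0$ lies in $\Br(\Aff^1_k)=\Br(k)$
\cite[\S3.8]{CTSk21}.
\end{proof}

\subsection{The algebraic part}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
By Proposition~\ref{prop:criterion}, a constant character is a residue
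exactly when it is killed by $2$ and dies over both $K_2K_3$ and $K_1K_4$.
With \eqref{eq:algebraic-residue}, this gives an exact sequence
\begin{equation}\label{eq:A}
0\longrightarrow\Br(Y)/\Br(k)\longrightarrow A\xrightarrow{\ \partial\ }
\langle\chi_2,\chi_3\rangle\cap\langle\chi_1,\chi_4\rangle\longrightarrow0.
\end{equation}
Let $\rho'$ and $\rho''$ be the dimensions of the two spans, so that the last
term has dimension $\rho'+\rho''-\rho$. Let $N'$ count the nonzero characters
among $\chi_2,\chi_3$. By \eqref{eq:count}, $\#\cN'$ equals $N'-\rho'$ if
$\cN'$ is empty and $N'-\rho'+1$ if not. The same count applies to $\cN''$.
By \eqref{eq:BrY}, the first term of \eqref{eq:A} has dimension
$N-\rho'-\rho''$ if $N<4$, and $5-\rho'-\rho''$ if $N=4$. Thus $A$ has order
$2^{N-\rho}$ or $2^{5-\rho}$, respectively.

Suppose that $\alpha\in A$ has residue
$\epsilon_2\chi_2+\epsilon_3\chi_3=\epsilon_1\chi_1+\epsilon_4\chi_4$, and
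apply Lemma~\ref{lem:doubling} with $g\in k^\times$. By \eqref{eq:delta}, the
resulting symbol has residue $(\epsilon_2+\epsilon_3)\delta_Q$ on $\cN'$ and
$(\epsilon_1+\epsilon_4)\delta_Q$ on $\cN''$. Therefore
\begin{equation}\label{eq:double}
2\alpha=(\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4)\,\kappa,
\end{equation}
a formula obtained with cocycles in \cite[\S4.2]{TW26}. Every relation
$\epsilon$ arises from some $\alpha$, by \eqref{eq:A}. So \eqref{eq:kappa}
shows that $2A$ has order two if $N=4$ and there is an odd relation, and that
$2A=0$ otherwise. Together with the order of $A$, this gives the theorem.
\end{proof}

\section{The full Brauer group of the affine surface}\label{sec:full}

\subsection{The transcendental part}

Fix an isomorphism $\iota$ from the group of roots of unity in $\kbar$ to
$\QZ$. For a field $F\supset k(\mu_n)$ and $v\in F^\times$, let $(v)_n$ be
the Kummer character
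\[
G_F\longrightarrow\QZ,\qquad
\sigma\longmapsto\iota\bigl(\sigma(\sqrt[n]v)/\sqrt[n]v\bigr).
\]
It is zero exactly when $v\in F^{\times n}$. If $\mu_{2n}\subset F$, then
$(v^2)_{2n}=2(v)_{2n}=(v)_n$.

\begin{proof}[Proof of Theorem~\ref{thm:transcendental}]
The group $H^1(\overline Z,\QZ)$ is abstractly $\QZ$. Its $n$-torsion is the
Galois module $\Hom(\mu_n,\QZ)$, generated by $(u)_n$. By
\eqref{eq:algebraic-residue}, $B/A$ has an element of order $n$ if and only
if $\mu_n\subset k$ and $(u)_n-\psi$ is a residue for some
$\psi\in H^1(k,\QZ)$.

Assume $\mu_n\subset k$. The norm of $u$ from $Z_0$ to $k$ is $bc$, so the
conditions of Proposition~\ref{prop:criterion} read
\begin{align}
2\psi&=(bc)_n&&\text{over }k,\label{eq:psi1}\\
\psi&=(\pm r)_n&&\text{over }K_2K_3,\label{eq:psi2}\\
\psi&=(\pm r\eta^{\pm1})_n&&\text{over }K_1K_4,\label{eq:psi3}
\end{align}
for all signs. We show that they have a solution exactly when $n\in\cI$.

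\smallskip\noindent
\emph{Necessity.}
Comparing \eqref{eq:psi2} and \eqref{eq:psi3} over $L$ gives
$\eta\in L^{\times n}$. Note that $\mu_{2n}$ is generated by $\mu_n$ and any
$n$th root of $-1$. The two signs in \eqref{eq:psi2} therefore give
$\mu_{2n}\subset K_2K_3$. So an element $\sigma\in G_{K_2}$ fixes $\mu_{2n}$
if $\sigma(r)=r$.

Suppose instead that $\sigma(r)=-r$. Choose $\xi$ with $\xi^n=r$ and put
$\zeta=\sigma(\xi)/\xi$, so that $\zeta^n=-1$. As $\sigma^2$ fixes $K_2K_3$,
equations \eqref{eq:psi2} and \eqref{eq:psi1} give
\[
\iota\bigl(\zeta\,\sigma(\zeta)\bigr)=(r)_n(\sigma^2)=\psi(\sigma^2)
=2\psi(\sigma)=(bc)_n(\sigma)=\iota(\zeta^2).
\]
Thus $\sigma$ fixes $\zeta$, and again it fixes $\mu_{2n}$. We conclude that
$\mu_{2n}\subset K_2$. Permuting the pairs $(a,x),(b,y),(c,z)$ gives the same
for $K_1$ and $K_3$, so $n\in\cI$.

\smallskip\noindent
\emph{Sufficiency.}
Let $n\in\cI$. If $\chi_1=\chi_2=\chi_3$, then $r\in k$ and $K_1K_4=L$. Since
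$-1\in K_2^{\times n}$ and $\eta\in L^{\times n}$, a solution is
\begin{equation}\label{eq:solution1}
\psi=(r)_n.
\end{equation}
Otherwise $\mu_{2n}\subset K_1\cap K_2\cap K_3=k$. The element
$\eta^2=(r\eta)^2/(bc)$ lies in $K_1K_4$ and in $L^{\times2n}$, so
$(\eta^2)_{2n}$ is a character of $\Gal(L/K_1K_4)$. This group embeds in
$\Gal(K_2K_3/k)$ by restriction. Extend $(\eta^2)_{2n}$ to a character
$\theta$ of $\Gal(K_2K_3/k)$, and put
\begin{equation}\label{eq:solution2}
\psi=(bc)_{2n}+\theta.
\end{equation}
As $2\theta=0$, we have \eqref{eq:psi1}. Moreover $\psi=(r^2)_{2n}$ over
$K_2K_3$ and $\psi=(r^2\eta^{\pm2})_{2n}$ over $K_1K_4$. These are
\eqref{eq:psi2} and \eqref{eq:psi3}.

\smallskip\noindent
\emph{Number fields.}
Here $n\in\cI$ means that $n\mid E$ and $\eta\in L^{\times n}$. Since
$\mu_E\subset L$, Kummer theory shows that $h$ is the order of $\eta$ in
$L^\times/L^{\times E}$, so $h\mid E$. For $n\mid E$, the same inclusion
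shows that $\eta\in L^{\times n}$ is equivalent to
$\eta^{E/n}\in L^{\times E}$, hence to $h\mid E/n$. So $\cI$ is the set of
divisors of $E/h$.
\end{proof}

\subsection{The extension}

If $D=-d^2$ with $d\in k$, and $p,q=1\pm d/2$, then $M=4pq$ and $p+q=2$.
Hence, for either choice of $\sqrt M$,
\begin{equation}\label{eq:p}
(2p+\sqrt M)^2=4p\,(2+\sqrt M)\ne0.
\end{equation}

\begin{lem}\label{lem:extension}
Let $\alpha\in B$ have even order $n$ modulo $A$. Then $n\alpha$ generates a
direct summand of $A$ of order $e$.
\end{lem}

\begin{proof}
Both $2$ and $n$ lie in $\cI$. Let $\alpha_n\in B$ have residue $(u)_n-\psi$,
with $\psi$ as in \eqref{eq:solution1} or \eqref{eq:solution2}. After
multiplying $\alpha$ by an odd integer, we may assume that
$\alpha-\alpha_n\in A$.

\smallskip\noindent
\emph{Case 1: $\chi_1=\chi_2=\chi_3$.}
This common class is $[D]$. An odd relation would force some $\chi_i$ to
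vanish, so $2A=0$ by Theorem~\ref{thm:algebraic}. We need only decide when
$n\alpha=n\alpha_n$ is zero. If $D$ is a square, then $A=0$ and $e=1$. Assume
that it is not.

Put $t=x/r$, so that $t+2=(u+r)^2/(ru)$. The class $\frac n2\alpha_n$ has
residue $[u/r]=[t+2]$. As $ab$ is a square, Lemma~\ref{lem:doubling} gives
\[
n\alpha=\bigl((M-t^2)(4-t^2),\ t+2\bigr).
\]
The residues of this symbol are $0$ at $t=2$, $[-D]$ at $t=-2$, and $[2+t]$
at $t^2=M$. The point $t=2$ lies in $\cN$, so the residue vector is not
$\one$. By \eqref{eq:BrY}, $n\alpha=0$ exactly when all these residues
vanish. By \eqref{eq:p}, this says that $[D]=[-1]$ and that $p$ is a square
in $k(\sqrt M)=k(\sqrt{pq})$. The last condition means that $p$ or $q$ is a
square in $k$. This agrees with the definition of $e$.

\smallskip\noindent
\emph{Case 2: $\chi_1,\chi_2,\chi_3$ are not all equal.}
The statement is symmetric in $a,b,c$, so we may assume from the outset that
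$\chi_2\ne\chi_3$. Since $2\partial(A)=0$, formula \eqref{eq:solution2} gives
\[
\partial(n\alpha)=-n\,(bc)_{2n}=\chi_2+\chi_3\ne0.
\]
Thus $n\alpha\notin2A$. As $A$ is finite and $4A=0$, it follows that
$n\alpha$ generates a direct summand, of order $2$ or $4$.

We claim that $M$ or $D$ is a square. If not, some $\sigma\in G_k$ negates
both $\sqrt M$ and $\sqrt D$, hence $\eta$. Now $2\in\cI$ gives
$\sqrt{-1}\in k$ and $\sqrt\eta\in L$. From
$\sigma(\sqrt\eta)=\pm\sqrt{-1}\sqrt\eta$ we get
$\sigma^2(\sqrt\eta)=-\sqrt\eta$, although $\sigma^2$ fixes $L$. This proves
the claim.

Apply \eqref{eq:MD} and \eqref{eq:double}. If $D$ is a square, then
$\chi_2+\chi_3=\chi_1$ and $2n\alpha=\kappa$. If $M$ is a square, then
$\chi_2+\chi_3=\chi_1+\chi_4$ and $2n\alpha=0$. By \eqref{eq:kappa}, the
order of $n\alpha$ is $4$ exactly when $D$ is a square and $N=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
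Since $4A=0$, the odd parts of $B$ and $B/A$ agree. It suffices to treat the
$2$-primary part $B_2$ of $B$. If $2\notin\cI$, then $B_2=A$.

Otherwise, choose a subgroup $\Gamma\subset B_2$ that maps onto $B_2/A$ and
is cyclic or isomorphic to $\QQ_2/\ZZ_2$. If $B_2/A$ is finite, lift a
generator. If $B_2/A\simeq\QQ_2/\ZZ_2$, take $\Gamma=4B_2$, which is a
nonzero quotient of $B_2/A$. Pick $\alpha\in\Gamma\setminus A$, of order $n$
modulo $A$. The subgroups of $\Gamma$ form a chain, so
$\Gamma\cap A=\langle n\alpha\rangle$. By Lemma~\ref{lem:extension}, this
group has order $e$ and has a complement $A'$ in $A$. Then
$B_2=A'\oplus\Gamma$, which gives the stated isomorphisms.

If $e=1$, then $A'=A$ and the extension splits. If $e>1$,
Lemma~\ref{lem:extension} shows that the element of order two in $B/A$ has no
lift of order two.
\end{proof}

\section{Consequences and an example}\label{sec:consequences}

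\begin{proof}[Proof of Corollary~\ref{cor:real}]
Here $\cI\subset\{1,2\}$, and the condition
$\mu_4\subset K_1\cap K_2\cap K_3$ means $\chi_1=\chi_2=\chi_3=[-1]$. If it
fails, then $B=A$.

Assume that it holds. Then $\chi_4=[-pq]$, $L=k(\sqrt{-1},\sqrt{pq})$, and
$2A=0$ as in Case~1 above. The identity $(\eta+1)^2=(2+\sqrt M)\eta$ and
\eqref{eq:p} show that $\eta$ and $p$ have the same square class in $L$. So
$2\in\cI$ exactly when one of $\pm p,\pm q$ is a square in $k$, and $-p<0$
is not. If $p$ or $q$ is a square, then $e=1$. If $-q$ is a square and $p$ is
not, then $q$ and $D$ are negative, so $e=2$. In that case $\chi_4=[p]$ is
independent of $[-1]$, and $A\simeq(\ZZ/2)^3$ by
Theorem~\ref{thm:algebraic}. Theorem~\ref{thm:full} now gives $B$ in each
case.
\end{proof}

\begin{example}
The value $e=4$ does occur. Over $k=\QQ(i)$, consider
\[
x^2+(1-2i)y^2+(1+2i)z^2-xyz=25.
\]
Here $\Delta=M=5$ and $D=1$. The four characters are
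$[5],[1+2i],[1-2i],[5]$, so $A\simeq\ZZ/4\oplus\ZZ/2$. We have $E=2$. The
element $\eta=(\sqrt5-1)/2$ is a square in $L$, because
$(\eta+i)^2=-(1-2i)\eta$. Hence $B/A\simeq\ZZ/2$ and
$B\simeq\ZZ/8\oplus\ZZ/2$.
\end{example}

\begin{thebibliography}{CTWX20}

\bibitem[Che21]{Chen21}
S.~Chen, \emph{Integral points on twisted Markoff surfaces},
J. Number Theory \textbf{220} (2021), 212--234.

\bibitem[CTSa81]{CTSa81}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{On the Chow groups of
certain rational surfaces: a sequel to a paper of S.~Bloch},
Duke Math. J. \textbf{48} (1981), 421--447.

\bibitem[CTSk13]{CTSk13}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov, \emph{Descente galoisienne
sur le groupe de Brauer}, J. reine angew. Math. \textbf{682} (2013), 141--165.

\bibitem[CTSk21]{CTSk21}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov,
\emph{The Brauer--Grothendieck group}, Ergeb. Math. Grenzgeb. (3), vol.~71,
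Springer, 2021.

\bibitem[CTWX20]{CTWX20}
J.-L. Colliot-Th\'el\`ene, D.~Wei and F.~Xu, \emph{Brauer--Manin obstruction
for Markoff surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21}
(2020), 1257--1313.

\bibitem[CTW12]{CTW12}
J.-L. Colliot-Th\'el\`ene and O.~Wittenberg, \emph{Groupe de Brauer et points
entiers de deux familles de surfaces cubiques affines},
Amer. J. Math. \textbf{134} (2012), 1303--1327.

\bibitem[GS22]{GS22}
A.~Ghosh and P.~Sarnak, \emph{Integral points on Markoff type cubic surfaces},
Invent. Math. \textbf{229} (2022), 689--749.

\bibitem[GSz06]{GSz06}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois
cohomology}, Cambridge University Press, 2006.

\bibitem[LM21]{LM21}
D.~Loughran and V.~Mitankin, \emph{Integral Hasse principle and strong
approximation for Markoff surfaces}, Int. Math. Res. Not. (2021), no.~18,
14086--14122.

\bibitem[Mar79]{Mar79}
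A.~Markoff, \emph{Sur les formes quadratiques binaires ind\'efinies},
Math. Ann. \textbf{15} (1879), 381--406.

\bibitem[Mil80]{Milne}
J.~S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[TW26]{TW26}
Z.~Tian and D.~Wei, \emph{Brauer groups of generalised Markoff surfaces},
preprint, 2026, arXiv:2611.07454.

\end{thebibliography}

\end{document}
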